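\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Fixed points and the provability logics of arbitrary derivability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PL}{\mathsf{PL}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}_T}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tc}{\vdash^{\mathrm{t}}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\num}{\overline}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\maketitle

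\begin{abstract}
We prove an arithmetical completeness theorem for every recursively enumerable set of derivability conditions given by propositional modal axioms and rules.
The consequences of such conditions are exactly those obtained from finitely many fixed point equations, and a single provability predicate realizes the resulting logic whenever it is consistent.
This characterizes the recursively enumerable provability logics.
The predicate can be taken to be $\Sigma_1$ for a large class of conditions, though not for all.
As applications, we decide the five remaining cases in a table of Kogure and Kurahashi: $\lo{EN4}$, $\lo{ENP4}$, $\lo{END4}$, and $\lo{MND4}$ are arithmetically complete, and $\lo{ECN4}$ is not.
We also axiomatize the provability logic of the conditions $\mathbf{E}$, $\mathbf{C}$, and $\D{3}$.
\end{abstract}

\section{Introduction}

Fix a consistent, primitive recursively axiomatized extension $T$ of Peano Arithmetic $\PA$ in the language of arithmetic.
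Derivability conditions on a provability predicate of $T$ can be read as modal axioms and rules.
Because of the Fixed Point Theorem, they may have more consequences in arithmetic than in modal logic.
The classical example is L\"ob's theorem, which follows from the conditions $\D{1}$--$\D{3}$ but is not a theorem of $\lo{K4}$.
Solovay \cite{Sol} showed that in this example nothing further follows.

For weaker conditions, the corresponding question has been studied one logic at a time.
Kogure and Kurahashi \cite{KK25} proved that each of $\lo{NP}$, $\lo{ND}$, $\lo{NP4}$, and $\lo{ND4}$ is the provability logic of a $\Sigma_1$ provability predicate.
They also gave a table of thirty-one logics, in which the arithmetical completeness of ten was left undecided.
They later settled five of these \cite{KK26}.
Their proofs develop a semantics for the logic at hand and embed effectively presented countermodels into arithmetic.

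The first purpose of this paper is to prove one theorem for all conditions of this kind.
Given a set $\R$ of modal axioms and rules, let $\R^\ast$ consist of the formulas derivable in $\R$ with the help of finitely many fixed point equations.
We show that if $\R$ is recursively enumerable (r.e.)\ and $\R^\ast$ is consistent, then $\R^\ast$ is the provability logic of a provability predicate satisfying $\R$ (Theorem \ref{main}).
When $T$ is $\PA$ itself, the rule $\Box p/p$ has to be included in $\R$, since all provability predicates of $\PA$ satisfy it.
No semantics and no decidability assumption is needed.
For the Horn calculi defined below, which include all those in the table of \cite{KK25}, the predicate is $\Sigma_1$ and the extra rule is unnecessary.

The second purpose is to decide the last five cases of the table.
We prove that $\lo{EN4}$, $\lo{ENP4}$, $\lo{END4}$, and $\lo{MND4}$ are provability logics of $\Sigma_1$ predicates.
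In contrast, $\lo{ECN4}$ is not a provability logic, because fixed points yield the formalized second incompleteness theorem over it.
We show that what is missing from $\lo{ECN4}$ is exactly a L\"ob rule for equivalences.

Section \ref{Summary} reviews the background, and Section \ref{Modal} contains the modal arguments.
The general theorem is proved in Section \ref{General} and applied in Section \ref{Appl}.

\section{Background and previous works}\label{Summary}

\subsection{Provability predicates and derivability conditions}

We use a standard G\"odel numbering, in which a proper subexpression has a smaller number than the whole expression, and a formula containing the numeral $\num{n}$ has a number greater than $n$.
As in \cite{KK25}, a \emph{provability predicate} of $T$ is a formula $\PR(x)$ such that $T \vdash \varphi$ and $\PA \vdash \PR(\gn{\varphi})$ are equivalent for every formula $\varphi$.

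Let $\MF$ be the set of modal formulas built from variables $p_0, p_1, \ldots$ by $\bot, \neg, \land, \lor, \to, \Box$.
An \emph{arithmetical interpretation} based on $\PR(x)$ is a map $f$ from $\MF$ to sentences which commutes with the connectives and satisfies $f(\bot) \equiv (0=1)$ and $f(\Box A) \equiv \PR(\gn{f(A)})$.
The \emph{provability logic} $\PL(\PR)$ consists of those $A$ such that $T \vdash f(A)$ for every such $f$.
A set $L \subseteq \MF$ is \emph{arithmetically complete} if $L = \PL(\PR)$ for some provability predicate.
It is \emph{uniformly} so if, in addition, $L = \{A \mid T \vdash f(A)\}$ for a single $f$ based on this predicate.

A \emph{rule} is a pair $X/A$, where $X \subseteq \MF$ is finite and $A \in \MF$.
An \emph{axiom} is a rule without premises.
The predicate $\PR(x)$ \emph{satisfies} $X/A$ if $T \vdash f(A)$ holds for every $f$ such that $T$ proves all of $f(X)$.
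The usual rules and axioms are listed below, with the names of the corresponding arithmetical conditions on the right.
\[
\begin{array}{lll}
\textsc{Nec} & p \,/\, \Box p & \D{1}\\
\textsc{RE} & p \leftrightarrow q \,/\, \Box p \to \Box q & \mathbf{E}\\
\textsc{RM} & p \to q \,/\, \Box p \to \Box q & \mathbf{M}\\
\textsc{Ros} & \neg p \,/\, \neg \Box p & \mathbf{Ros}\\
\lo{K} & \Box(p \to q) \land \Box p \to \Box q & \D{2}\\
\lo{C} & \Box p \land \Box q \to \Box(p \land q) & \mathbf{C}\\
\lo{4} & \Box p \to \Box\Box p & \D{3}\\
\lo{P} & \neg \Box \bot & T \vdash \mathrm{Con}^{\mathrm{L}}_T\\
\lo{D} & \neg(\Box p \land \Box \neg p) & T \vdash \mathrm{Con}^{\mathrm{S}}_T
\end{array}
\]
The axiom $\Box^n p \to \Box^m p$ corresponds to the condition $\D{3}^n_m$.

A \emph{calculus} is a set of rules containing \textsc{Nec}.
Classical propositional reasoning is always allowed.
Calculi are named by their members, with $\lo{N}$, $\lo{E}$, $\lo{M}$, and $\lo{R}$ standing for the first four rules above.
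Thus $\lo{ENP4}$ consists of \textsc{RE}, \textsc{Nec}, $\lo{P}$, and $\lo{4}$.
We use the same name for the set of theorems of the calculus.

\subsection{Known results and the goal of this paper}

The logic $\lo{N}$ is due to Fitting, Marek, and Truszczy\'nski \cite{FMT}.
Arithmetical completeness was proved for $\lo{N}$, $\lo{N4}$, $\lo{NR}$, and $\lo{NR4}$ by Kurahashi \cite{Kura24}, for logics with \textsc{RM} by Kogure and Kurahashi \cite{KK22}, and for logics with \textsc{RE} but without $\lo{4}$ by Kogure \cite{Kog25}.
The logics $\lo{NP}$, $\lo{ND}$, $\lo{NP4}$, and $\lo{ND4}$ are treated in \cite{KK25}, and $\lo{CN}$, $\lo{CNP}$, $\lo{CND}$, $\lo{CN4}$, and $\lo{CNP4}$ in \cite{KK26}.
The general question of which logics have the form $\PL(\PR)$ is stated, for example, in \cite{Kog24}.
That paper also shows that the $\Sigma_1$-soundness of $T$ is relevant to the question.

On the negative side, Kurahashi \cite{Kura25} proved that no provability predicate satisfies \textsc{RE}, $\lo{D}$, and $\lo{4}$.
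This leaves the arithmetical completeness of $\lo{END4}$ and $\lo{MND4}$ open, since $\PL(\PR)$ can be closed under a rule that $\PR(x)$ does not satisfy.
Table \ref{Table1} lists the remaining cases of \cite[Table 1]{KK25} with our answers.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Logic & Arithmetically complete & Logic of the predicates satisfying the calculus\\
\hline\hline
$\lo{EN4}$ & yes (Cor.~\ref{AC1}) & $\lo{EN4}$ (Cor.~\ref{AC1})\\
$\lo{ENP4}$ & yes (Cor.~\ref{AC1}) & $\lo{ENP4}$ (Cor.~\ref{AC1})\\
$\lo{ECN4}$ & no (Cor.~\ref{AC2}) & $\lo{ECN4L}$ (Cor.~\ref{AC2})\\
$\lo{END4}$ & yes (Cor.~\ref{AC3}) & no such predicate \cite{Kura25}\\
$\lo{MND4}$ & yes (Cor.~\ref{AC3}) & no such predicate \cite{Kura25}\\
\hline
\end{tabular}
\caption{The five remaining cases}\label{Table1}
\end{table}

Two ingredients of our method are old.
First, adding fixed points to a modal calculus goes back to Smory\'nski \cite{Smo}, who obtained $\lo{GL}$ from $\lo{K4}$ in this way.
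Such systems have been used to analyze paradoxes by Stern and Fischer \cite{SF} and by Ghari \cite{Gha}.
Their arithmetical soundness is routine, and our contribution is the converse.
Second, our predicate watches the proofs of $T$ and changes its behavior when an unwanted theorem appears.
This device is familiar from the independent formulas of Mostowski \cite{Mos} and Kripke \cite{Kri}, from Guaspari and Solovay \cite{GS}, and from the papers cited above.

\section{Fixed point closures}\label{Modal}

We add new variables $c_0, c_1, \ldots$, called \emph{unknowns}, and write $\MF^+$ for the enlarged set of formulas.
Tautological consequence, in which variables, unknowns, and formulas $\Box G$ count as atoms, is denoted by $\tc$.
An \emph{instance} of a rule is obtained by substituting formulas of $\MF^+$ for its variables.
We write $\Gamma \vdash_\R A$ if $A$ can be obtained from $\Gamma$ by tautological consequence and instances of rules of $\R$.
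Substitution into members of $\Gamma$ is not allowed.

A formula is \emph{guarded} if all occurrences of unknowns in it are in the scope of $\Box$.
For an assignment $\varepsilon$ of $\top$ or $\bot$ to the unknowns, let $A^\varepsilon$ result from $A$ by applying $\varepsilon$ to the occurrences that are not in the scope of $\Box$.
Let $A^\exists$ be the disjunction, and $A^\forall$ the conjunction, of the finitely many formulas $A^\varepsilon$.
Both are guarded, and $A^\forall \tc A \tc A^\exists$.

\begin{defn}
A \emph{fixed point system} is a finite set $\Delta = \{c_i \leftrightarrow F_i \mid i \in I\}$ in which every $F_i$ is guarded.
For $\Gamma \cup \{A\} \subseteq \MF$, we write $\Gamma \vdash^\ast_\R A$ if $\Gamma \cup \Delta \vdash_\R A$ for some fixed point system $\Delta$.
The \emph{fixed point closure} of $\R$ is $\R^\ast := \{A \in \MF \mid \emptyset \vdash^\ast_\R A\}$.
\end{defn}

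By adding equations $c \leftrightarrow \bot$, we may assume that every unknown in a given derivation has an equation in $\Delta$.
Two systems can be merged after renaming their unknowns.
Hence $\R^\ast$ is closed under tautological consequence and the rules of $\R$.
It is clearly closed under substitution as well.

A \emph{logic} is a subset of $\MF$ closed under tautological consequence, substitution, and \textsc{Nec}.
For a logic $L$, let $L^\circ$ be the calculus whose axioms are the members of $L$ and whose only other rule is \textsc{Nec}.
A provability predicate satisfies $L^\circ$ exactly when $L \subseteq \PL(\PR)$.

For a calculus $L$, an \emph{$L$-algebra} is a Boolean algebra with a unary operation in which, under every assignment, each rule of $L$ leads from premises of value $1$ to a conclusion of value $1$.
If $L$ contains \textsc{RE} or \textsc{RM}, then its Lindenbaum algebra is an $L$-algebra.

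\subsection{The logics $\lo{EN4}$ and $\lo{ENP4}$}

The $\lo{EN4}$-algebras are those in which $\Box 1 = 1$ and $\Box a \leq \Box\Box a$.
Let $\fA$ be such an algebra with $0 \neq 1$.
Let $\fA_m$ be the Boolean algebra obtained by freely adjoining to $\fA$ elements $b_k^n$ ($1 \leq k \leq m$, $n \geq 1$), subject only to $b_k^n \leq b_k^{n+1}$.
These generators are pairwise distinct and lie outside $\fA$.

\begin{lem}\label{ext}
For any $t_1, \ldots, t_m \in \fA_m$, there exist an $\lo{EN4}$-algebra $\fB$ having $\fA$ as a subalgebra and a Boolean homomorphism $h \colon \fA_m \to \fB$ fixing $\fA$ such that $h(b_k^n) = \Box^n h(t_k)$ for all $k$ and $n$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m = 0$ being trivial.
Put $b_k^0 := t_k$.

Suppose first that the elements $b_k^n$ with $n \geq 0$ are pairwise distinct and lie outside $\fA$.
Extend $\Box$ from $\fA$ to $\fA_m$ by $\Box b_k^n := b_k^{n+1}$ for $n \geq 0$, and by $\Box x := 1$ for all remaining $x$.
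Every value $y$ of $\Box$ satisfies $y \leq \Box y$.
So we can take $\fB = \fA_m$ and let $h$ be the identity.

Otherwise, after renumbering, one of the three cases below holds.
Define a Boolean homomorphism $r \colon \fA_m \to \fA_{m-1}$ fixing $\fA_{m-1}$ by putting, for $n \geq 1$,
\[
r(b_m^n) := \begin{cases}
\Box^n t_m & \text{if } t_m \in \fA,\\
b_l^{j+n} & \text{if } t_m = b_l^j \text{ with } l < m \text{ and } j \geq 0,\\
1 & \text{if } t_m = b_m^j \text{ with } j \geq 1,
\end{cases}
\]
where we fix one applicable case.
The values increase with $n$, so $r$ exists.
The induction hypothesis for $r(t_1), \ldots, r(t_{m-1})$ gives $\fB$ and $h'$.
Let $h := h' \circ r$.
The required equations hold for $k < m$.
In the three cases, $h(t_m)$ is $t_m$, $\Box^j h(t_l)$, and $1$, respectively.
Hence they also hold for $k = m$.
\end{proof}

\begin{thm}\label{EN4}
If $L \in \{\lo{EN4}, \lo{ENP4}\}$, then $L^\ast = L$.
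\end{thm}

\begin{proof}
Suppose $\Delta \vdash_L A$, where $A \in \MF$ and $\Delta = \{c_i \leftrightarrow F_i \mid i \in I\}$.
Let $\fA$ be the Lindenbaum algebra of $L$ over $\MF$, and let $\Box G_1, \ldots, \Box G_m$ be the boxed subformulas of $\Delta$.
Define a map $t$ from the subformulas of $\Delta$ to $\fA_m$, commuting with the connectives, by
\[
t(p) := [p], \qquad t(\Box G_k) := b_k^1, \qquad t(c_i) := t(F_i).
\]
This is not circular, because each $F_i$ is guarded.
Apply Lemma \ref{ext} with $t_k := t(G_k)$, and give $p$ and $c_i$ the values $[p]$ and $h(t(c_i))$ in $\fB$.
By induction, each subformula $G$ of $\Delta$ has the value $h(t(G))$.
So all members of $\Delta$ have the value $1$.

If $L = \lo{ENP4}$, then $\fB$ inherits $\Box 0 = 0$ from $\fA$.
Thus $\fB$ is an $L$-algebra in both cases, and $A$ has the value $1$.
Since $\fA$ is a subalgebra, this value is $[A]$.
Therefore $L \vdash A$.
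\end{proof}

\subsection{The logic $\lo{ECN4}$}

In the presence of $\lo{C}$, fixed points give new theorems.
This happens even when \textsc{RE} may not be applied to consequences of the equations.

\begin{prop}\label{G2}
The formula $\Box\neg\Box\bot \to \Box\bot$ belongs to $(\lo{ECN4}^\circ)^\ast$ but not to $\lo{ECN4}$.
\end{prop}

\begin{proof}
Let $G$ be $c \land \neg\Box\bot$, and let $Z$ be the equation $c \leftrightarrow \neg\Box G$.
The formula $G \land \Box G \land Z$ is tautologically equivalent to $\bot$, and $\neg\Box\bot \land (\neg\Box\bot \to c)$ is tautologically equivalent to $G$.
Hence
\[
\Box G \land \Box Z \to \Box\bot \quad\text{and}\quad \Box\neg\Box\bot \land \Box(\neg\Box\bot \to c) \to \Box G
\]
are instances of theorems of $\lo{ECN4}$.
From $Z$, \textsc{Nec} and the first formula give $\Box G \to \Box\bot$, and hence $\neg\Box\bot \to c$.
Now \textsc{Nec} and the second formula give $\Box\neg\Box\bot \to \Box G$.
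Thus we obtain $\Box\neg\Box\bot \to \Box\bot$.

Erasing all boxes turns every theorem of $\lo{ECN4}$ into a tautology, and turns this formula into $\neg\bot \to \bot$.
\end{proof}

\begin{defn}
Let $\lo{ECN4L}$ be the least logic which contains $\lo{ECN4}$ and is closed under \textsc{RE} and, for every $n \geq 1$, the rule
\[
\textsc{LE}: \quad \frac{\bigwedge_{i=1}^n (\Box A_i \leftrightarrow \Box B_i) \to \bigwedge_{i=1}^n (A_i \leftrightarrow B_i)}{\bigwedge_{i=1}^n (A_i \leftrightarrow B_i)}.
\]
\end{defn}

For $n = 1$ and $B_1 \equiv \top$, this is L\"ob's rule.
The logic $\lo{GL}$ is closed under \textsc{LE}, by L\"ob's rule applied to the conclusion.
So $\lo{ECN4L} \subseteq \lo{GL}$.
To see that the inclusion is proper, define an operation on the subsets of $\{0,1,2\}$ as follows: $\Box X = \{0,1\}$ if $X$ contains exactly one of $0$ and $1$, and $\Box X = \{0,1,2\}$ otherwise.
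This $\lo{ECN4}$-algebra validates \textsc{LE} and refutes $\Box\bot \to \Box p$.

The use of the conjunct $c \land \Box c$ in the next proof is related to Kurahashi's proof of a weak form of L\"ob's theorem from $\mathbf{E}$, $\mathbf{C}$, and $\D{3}$ in \cite{Kura25}.

\begin{thm}\label{ECN4}
$\lo{ECN4}^\ast = \lo{ECN4L}$.
\end{thm}

\begin{proof}
In this proof, $\vdash$ means $\vdash_{\lo{ECN4}}$.

$(\supseteq)$: It suffices to show that $\lo{ECN4}^\ast$ is closed under \textsc{LE}.
Write the premise of \textsc{LE} as $E_\Box \to E$, and suppose $\Delta \vdash E_\Box \to E$.
Take a fresh unknown $c$, and put
\[
Q :\equiv c \land \Box c, \qquad \Box' G :\equiv \Box c \to \Box(Q \land G).
\]
The operator $\Box'$ clearly obeys \textsc{RE} and $\lo{C}$.
It obeys \textsc{Nec} because $\vdash \Box c \to \Box Q$.
By $\lo{4}$ and $\lo{C}$, we have
\[
\vdash \Box c \land \Box(Q \land G) \to \Box(Q \land \Box(Q \land G)).
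\]
Since $Q \land \Box(Q \land G)$ is tautologically equivalent to $Q \land \Box' G$, the operator $\Box'$ also obeys $\lo{4}$.
Let $G'$ be the result of replacing every $\Box$ in $G$ by $\Box'$.
It follows that $\Delta' \vdash E_\Box' \to E'$.

We argue from the fixed point system $\Delta' \cup \{c \leftrightarrow E_\Box'\}$.
We have $c \to E'$, and so $Q \land A_i' \leftrightarrow Q \land B_i'$ for each $i$.
By \textsc{RE}, we get $E_\Box'$, and hence $c$ and $\Box c$.
Then $\Box' G \leftrightarrow \Box G$ is derivable for all $G$.
By induction and \textsc{RE}, so is $G' \leftrightarrow G$.
Thus $E$ follows from $E'$.

\medskip

$(\subseteq)$: Suppose $\Delta \vdash A$, where $A \in \MF$ and $\Delta = \{c_i \leftrightarrow F_i \mid i \in I\}$.
Let $H_0$ be the set of conclusions of the instances of \textsc{Nec}, \textsc{RE}, $\lo{C}$, and $\lo{4}$ used in the derivation.
Every line of the derivation is a tautological consequence of $\Delta \cup H_0$.
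Let $S$ be the finite set of all $G$ such that $\Box G$ is a subformula of $\Delta \cup H_0$.

We assign \emph{values} $\widehat{G} \in \MF$ to some members $G$ of $S$, while building a finite set $H$.
Initially $H := \Delta \cup H_0$, and $\widehat{G} :\equiv G$ for $G \in S \cap \MF$.
As long as some $G \in S$ without a value satisfies $H \tc G \leftrightarrow Y$ for some $Y \in \MF$, we choose such $G$ and $Y$, put $\widehat{G} :\equiv Y$, and add $\Box G \leftrightarrow \Box Y$ to $H$.
The process terminates.
At the end, $H \tc (G \leftrightarrow \widehat{G}) \land (\Box G \leftrightarrow \Box\widehat{G})$ whenever $G$ has a value.

Define $z \colon \MF^+ \to \MF$, commuting with the connectives, as follows.
It fixes the formulas in $\MF$.
For $G \notin \MF$, it sends $\Box G$ to $\Box\widehat{G}$ if $G$ has a value, and to $\bot$ otherwise.
It sends $c_i$ to $z(F_i)$ for $i \in I$, and the other unknowns to $\bot$.
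Then $z$ preserves $\tc$ and sends all members of $H \setminus H_0$ to tautologies.

A member $C$ of $H_0$ has the form $\Box G_1 \land \cdots \land \Box G_n \to \Box G$ with $0 \leq n \leq 2$.
If some $G_j$ has no value, then $z(C)$ is a tautology.
Otherwise, let $Y_C$ be $\top$, $\widehat{G_1}$, $\widehat{G_1} \land \widehat{G_2}$, or $\Box\widehat{G_1}$, according as $C$ comes from \textsc{Nec}, \textsc{RE}, $\lo{C}$, or $\lo{4}$.
In each case,
\[
H \tc G \leftrightarrow Y_C \quad\text{and}\quad \vdash \Box\widehat{G_1} \land \cdots \land \Box\widehat{G_n} \to \Box Y_C.
\]
Therefore $G$ has a value, which we denote by $W_C$.
We have $H \tc Y_C \leftrightarrow W_C$ and $\vdash (\Box Y_C \leftrightarrow \Box W_C) \to z(C)$.
Applying $z$ to the former, and taking conjunctions over all such $C$, we obtain
\[
\vdash \bigwedge_C (\Box Y_C \leftrightarrow \Box W_C) \to \bigwedge z(H)
\quad\text{and}\quad
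\vdash \bigwedge z(H) \to \bigwedge_C (Y_C \leftrightarrow W_C).
\]
By \textsc{LE} and then \textsc{RE}, we get $\bigwedge z(H) \in \lo{ECN4L}$.
Since $H \tc A$ and $z(A) \equiv A$, we conclude $A \in \lo{ECN4L}$.
\end{proof}

\subsection{The logics $\lo{END4}$ and $\lo{MND4}$}

In this subsection $L \in \{\lo{END4}, \lo{MND4}\}$.
For $A \in \MF^+$, the notation $L \vdash A$ means $\emptyset \vdash_L A$.
The first lemma confines the use of \textsc{Nec} in $L^\circ$ to subformulas.

\begin{lem}\label{sub}
Let $Z, A, \Theta \in \MF^+$.
Let $S$ be a finite set of formulas containing $\top$ and every $G$ such that $\Box G$ is a subformula of $Z$ or $A$.
Suppose that $L \vdash \Theta \to Z$ and that, for all $G \in S$,
\begin{enumerate}
\item if $L \vdash \Theta \to G$, then $L \vdash \Theta \to \Box G$;
\item if $L \vdash \Theta \to \neg G$, then $L \vdash \Theta \to \neg\Box G$.
\end{enumerate}
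If $Z \vdash_{L^\circ} A$, then $L \vdash \Theta \to A$.
\end{lem}

\begin{proof}
We identify formulas with their classes in the Lindenbaum algebra $\fA$ of $L$ over $\MF^+$.
Let $\fB$ be the Boolean algebra $\fA \times [0, \Theta]$.
Let $\iota \colon \fA \to \fB$ be the Boolean embedding $a \mapsto (a, a \land \Theta)$, and put $e := (0, \Theta)$.
Then $e \leq \iota(a)$ if and only if $\Theta \leq a$.
Let $\preceq$ be $=$ if $L = \lo{END4}$, and $\leq$ if $L = \lo{MND4}$.
The \emph{components} for $x \in \fB$ are the following elements:
\begin{itemize}
\item $\iota(\Box G)$, for each $G \in S$ such that $\iota(a) \preceq x$ for some $a \in \{G, \Box G\}$;
\item $e$, if $e \leq x$.
\end{itemize}
Let $\blacksquare x$ be the join of the components for $x$.
Note that $a \in \{G, \Box G\}$ implies $\Box G \leq \Box a$.
This fact and condition 1 give
\begin{equation}\label{agree}
\blacksquare \iota(G) = \iota(\Box G) \quad \text{for all } G \in S.
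\end{equation}

We check that $(\fB, \blacksquare)$ is an $L$-algebra.
By (\ref{agree}), $\blacksquare 1 = 1$.
Every component $y$ is a component for itself, so $y \leq \blacksquare y$.
If $L = \lo{MND4}$, then $\blacksquare$ is monotone, and $\blacksquare x \leq \blacksquare\blacksquare x$ follows.
If $L = \lo{END4}$, the same inequality holds because $\blacksquare x$ is $0$ or a single component.
Indeed, for $x \in \iota(S)$ this is (\ref{agree}), and for other $x$ the only possible components are $x$ itself and $e$, the latter only if $e \leq x$.

For $\lo{D}$, we show that a component $y$ for $x$ is disjoint from a component $y'$ for $\neg x$.
If they are $\iota(\Box G)$ and $\iota(\Box G')$, witnessed by $a$ and $a'$, then $a' \preceq \neg a$.
Hence $\Box G \land \Box G' \leq \Box a \land \Box\neg a = 0$.
If $y = \iota(\Box G)$ is witnessed by $a$ and $y' = e \leq \neg x$, then $\Theta \leq \neg a$.
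So $\Theta \leq \neg\Box G$, either directly or by condition 2, and $y \land e = 0$.
The other mixed case is symmetric.
Finally, if $e \leq x$ and $e \leq \neg x$, then $e = 0$.

Give each variable or unknown $q$ the value $\iota(q)$.
By (\ref{agree}), the values of $Z$ and $A$ are $\iota(Z)$ and $\iota(A)$.
The set of formulas whose value is at least $e$ contains $Z$ and all instances of theorems of $L$.
It is closed under $\tc$ and \textsc{Nec}.
Hence $e \leq \iota(A)$, that is, $\Theta \leq A$.
\end{proof}

\begin{thm}\label{D4}
If $L \in \{\lo{END4}, \lo{MND4}\}$, then $(L^\circ)^\ast = L$.
\end{thm}

\begin{proof}
Call $Z \in \MF^+$ \emph{solvable} if $Z^\exists$ is a tautology.
The conjunction of a fixed point system is solvable.
The \emph{rank} of a formula is the largest number of boxes having one occurrence of an unknown in their scope, or $0$ if no unknown occurs.
We prove by induction on the rank of a solvable $Z$ that $Z \vdash_{L^\circ} A$ implies $L \vdash A$ for $A \in \MF$.

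Let $S$ consist of $\top$ and all $G$ such that $\Box G$ is a subformula of $Z$ or $A$.
Starting with $R_0 :\equiv \top$, define
\begin{gather*}
\mathcal{K}_i := \{H \in S \cup \{\neg G \mid G \in S\} \mid L \vdash Z \land R_i \to H\},\\
K_i :\equiv \bigwedge \mathcal{K}_i, \qquad R_{i+1} :\equiv \bigwedge_{H \in \mathcal{K}_i} \Box H.
\end{gather*}
By induction $\mathcal{K}_i \subseteq \mathcal{K}_{i+1}$, so $\mathcal{K}_n = \mathcal{K}_{n-1}$ for some $n \geq 1$.
Then $\Theta :\equiv Z \land R_n$ satisfies the hypotheses of Lemma \ref{sub}, where condition 2 uses $\lo{D}$.
Hence $L \vdash Z \land R_n \to A$.

The conclusions of all instances of rules of $L$ are guarded.
So every theorem of $L$ is a tautological consequence of guarded theorems, and $L \vdash B$ implies $L \vdash B^\varepsilon$ for every $\varepsilon$.
Since $Z$ is solvable and the formulas $R_i$ are guarded, it follows that
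\begin{equation}\label{elim}
L \vdash R_n \to A \quad\text{and}\quad L \vdash R_i \to K_i^\exists \ \text{ for all } i.
\end{equation}

Let $Z' :\equiv \bigwedge_{i<n} (K_i^\exists \to K_i)$.
This formula is solvable.
Indeed, given truth values of the atoms other than the unknowns, take the largest $i < n$ for which $K_i^\exists$ is true, if there is one, and choose values of the unknowns making $K_i$ true.
Then $K_j$ is true for all $j \leq i$.

By (\ref{elim}) and \textsc{Nec}, from $Z'$ we derive $K_0, R_1, K_1, \ldots, R_n$, and $A$ in turn.
If $Z$ has rank $0$, then no unknown occurs in $S$, so $Z'$ is a tautology and $L \vdash A$.
Otherwise all members of $S$, and hence $Z'$, have smaller rank than $Z$.
In this case the induction hypothesis applies.
\end{proof}

\section{The general arithmetical completeness theorem}\label{General}

We begin with the easy direction.

\begin{prop}[Arithmetical soundness]\label{sound}
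Suppose that $\PR(x)$ satisfies $\R$ and that $\Gamma \vdash^\ast_\R A$.
Then $T \vdash f(A)$ for every arithmetical interpretation $f$ based on $\PR(x)$ such that $T$ proves all of $f(\Gamma)$.
\end{prop}

\begin{proof}
Let $\Gamma \cup \Delta \vdash_\R A$, where $\Delta = \{c_i \leftrightarrow F_i \mid i \in I\}$.
Since $F_i$ is guarded, sentences assigned to the unknowns enter $f(F_i)$ only through numerals, whose values depend primitive recursively on the G\"odel numbers of these sentences.
By the simultaneous Fixed Point Theorem (see \cite{Lin}), we can extend $f$ to the unknowns so that $\PA \vdash f(c_i) \leftrightarrow f(F_i)$ for all $i \in I$.
The proposition follows by induction on the derivation.
\end{proof}

\begin{defn}
A calculus $\R$ is a \emph{Horn calculus} if each of its rules has one of the following forms, where $n \geq 0$:
\begin{itemize}
\item $X \,/\, \Box A_1 \land \cdots \land \Box A_n \to \Box B$, with $X \cup \{A_1, \ldots, A_n\} \vdash_\R B$;
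\item $X \,/\, \neg(\Box A_1 \land \cdots \land \Box A_n)$, with $X \cup \{A_1, \ldots, A_n\} \vdash_\R \bot$.
\end{itemize}
\end{defn}

Any calculus made up of rules listed in Section \ref{Summary} and axioms $\Box^n p \to \Box^m p$ with $m \geq n \geq 1$ is a Horn calculus.
We now state the main theorem.

\begin{thm}\label{main}
Let $\R$ be an r.e.\ calculus, and let $\Gamma \subseteq \MF$ be an r.e.\ set such that $\Gamma \nvdash^\ast_\R \bot$.
Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $\R$ contains the rule $\Box p/p$;
\item[\textup{(b)}] $T$ proves a sentence that $\PA$ does not prove;
\item[\textup{(c)}] $T$ is not $\Sigma_1$-sound;
\item[\textup{(d)}] $\R$ is a Horn calculus and $\Gamma = \emptyset$.
\end{enumerate}
Then there exist a provability predicate $\PR(x)$ of $T$ satisfying $\R$ and an arithmetical interpretation $f$ based on it such that, for all $A \in \MF$,
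\[
T \vdash f(A) \iff \Gamma \vdash^\ast_\R A.
\]
The predicate is $\Delta_2$ in $\PA$ in case \textup{(a)}, and $\Sigma_1$ in cases \textup{(c)} and \textup{(d)}.
In case \textup{(d)}, moreover, $\PA \vdash g(A)$ for all $A \in \R^\ast$ and all arithmetical interpretations $g$ based on $\PR(x)$.
\end{thm}

The idea is to impose propositional constraints on the sentences $\PR(\num{m})$, one at a time.
If $T$ ever proves more about these sentences than the current constraints say, then the predicate refutes $T$.
So this never happens.
We show that, as a consequence, every finite part of $T$ can be simulated by a fixed point system.

\begin{proof}
The formula $\PR(x)$ will be obtained from the Fixed Point Theorem, so the construction may use its G\"odel number as a parameter.
We arrange that it begins with an existential quantifier and that its free variable is exactly $x$.

\paragraph{Arithmetical formulas as modal formulas.}
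Let $m_0 < m_1 < \cdots$ be the numbers that are not G\"odel numbers of formulas.
Let $\chi_0, \chi_1, \ldots$ list, in increasing order, the formulas that are atomic or begin with a quantifier, except for $0=1$ and the sentences $\PR(\num{m})$.
Put
\[
f(p_n) :\equiv \PR(\num{m_n}), \qquad f(c_n) :\equiv \chi_n,
\]
and extend $f$ to $\MF^+$ by the clauses for arithmetical interpretations.
Its restriction to $\MF$ is an arithmetical interpretation.
The map $f$ is injective by unique readability.
By induction on G\"odel numbers, every arithmetical formula is in its range.
Both $f$ and its inverse are primitive recursive.
From now on, we identify $A \in \MF^+$ with $f(A)$ and with its G\"odel number.

The guarded formulas are now the Boolean combinations of $\bot$ and the sentences $\PR(\num{m})$ for $m \in \omega$.
For $v \subseteq \omega$ and a guarded $B$, we write $v \models B$, and call $v$ a \emph{model} of $B$, if $B$ is true when exactly the atoms $\PR(\num{m})$ with $m \in v$ are true.

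\paragraph{The constraints.}
Let $\langle X_s/A_s \rangle_{s \in \omega}$ be a primitive recursive enumeration of all instances of rules of $\R$ and all pairs $\emptyset/A$ with $A \in \Gamma$, in which each item occurs infinitely often.
In case (d), we include a syntactic check in the enumeration, so that $\PA$ proves that each $A_s$ is a Horn clause in boxed formulas.

Let $P_{T,s}$ be the set of formulas having a $T$-proof with code at most $s$, and let $P_s$ be its conjunction.
Call $s$ \emph{active} if $X_s \subseteq P_{T,s}$.
Define
\[
C_s :\equiv \begin{cases} P_s \to A_s & \text{if $s$ is active},\\ \top & \text{otherwise},\end{cases}
\qquad B_0 :\equiv \top, \qquad B_{s+1} :\equiv B_s \land C_s^\forall.
\]
All $B_s$ are guarded.
Call $s$ \emph{critical} if $B_s \to P_s^\exists$ is not a tautology.
If $s$ is active and $A_s$ is guarded, then $C_s^\forall$ is tautologically equivalent to $P_s^\exists \to A_s$.
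Hence the following holds, provably in $\PA$:
\begin{itemize}
\item[$(\dagger)$] If $s$ is active and not critical, and $A_s$ is guarded, then $B_{s+1}$ is tautologically equivalent to $B_s \land A_s$.
\end{itemize}

Call $s$ \emph{terminal} if it is critical or $B_{s+1}$ has no model.
In case (c), we fix a false sentence $\exists y\, \delta(y)$ provable in $T$, with $\delta$ a $\Delta_0$ formula, and we also call $s$ terminal if $\delta(s)$ holds.

\paragraph{The predicate.}
We define a primitive recursive sequence of finite sets $v_s$.
Sets are ordered lexicographically by their characteristic functions.
The least model of a satisfiable guarded formula is finite and can be read off from its truth table.

\medskip\noindent
\textbf{Procedure 1.}
Suppose that no $t \leq s$ is terminal.
In cases (a), (b), and (d), let $v_s$ be the least model of $B_s$.
In case (c), let $v_s := \{\varphi \in P_{T,s} \mid B_s \tc \Box\varphi\}$.

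\medskip\noindent
\textbf{Procedure 2.}
Suppose that $t \leq s$ is the least terminal number.
Let $v_s$ be the least model of $B_t \land \neg P_t^\exists$ if $t$ is critical, and the least model of $B_t$ otherwise.
In the latter case a model exists, because $t = 0$ or $t-1$ is not terminal.

\medskip

Let $\Lim(x)$ be $\exists y \forall z \geq y\, (x \in v_z)$.
The following observations are provable in $\PA$.
In cases (a) and (b), the sequence $v_s$ is eventually constant or lexicographically nondecreasing.
So it stabilizes on every finite initial segment of $\omega$, and $\Lim(x)$ is equivalent to $\forall y \exists z \geq y\, (x \in v_z)$.

In cases (c) and (d), we have $v_s \subseteq v_{s+1}$ for all $s$.
In case (c), the sets of Procedure 1 clearly increase, and each such $v_s$ is included in every model of $B_s$.
In case (d), by $(\dagger)$, each $B_s$ in Procedure 1 is equivalent to a conjunction of Horn clauses.
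Its models are thus closed under intersection, so $v_s$ is again included in all of them, and in particular in $v_{s+1}$.
Hence, in these two cases, $\Lim(x)$ is equivalent to $\exists y\, (x \in v_y)$.

In case (b), fix a sentence $\tau$ with $T \vdash \tau$ and $\PA \nvdash \tau$.
By the theorem of Ehrenfeucht and Feferman \cite{EF} (see \cite[Chapter 3]{Lin}), every r.e.\ set is numerated by a $\Sigma_1$ formula in every consistent r.e.\ extension of $\PA$.
So there is a $\Sigma_1$ formula $\rho(x)$ such that $T \vdash \varphi$ if and only if $\PA + \neg\tau \vdash \rho(\gn{\varphi})$.

We now choose $\PR(x)$ so that $\PA$ proves
\[
\PR(x) \leftrightarrow \begin{cases}
\Lim(x) & \text{in case (a)},\\
(\tau \land \Lim(x)) \lor (\neg\tau \land \rho(x)) & \text{in case (b)},\\
\exists y\, (x \in v_y) & \text{in cases (c) and (d)},
\end{cases}
\]
taking it to be $\Sigma_1$ in the last two cases.
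It has the stated complexity, and $T \vdash \PR(x) \leftrightarrow \Lim(x)$ in every case.

\begin{cl}\label{simulate}
If $s \in \omega$ is not critical, then $\Gamma \cup \Delta \vdash_\R B_{s+1} \land P_s$ for some fixed point system $\Delta$.
\end{cl}

\begin{proof}
Consider the finitely many propositional atoms of the formulas $P_t$ and $C_t$ for $t \leq s$.
Let $\vec{c}$ be the unknowns among them, and let $\vec{b}$ be the others.
For each truth assignment $w$ to $\vec{b}$, we choose a truth assignment $u(w)$ to $\vec{c}$ as follows.
\begin{itemize}
\item If $w$ satisfies $B_{s+1}$, then it satisfies $P_s^\exists$, because $s$ is not critical.
Choose $u(w)$ so that $(w, u(w))$ satisfies $P_s$.
\item Otherwise, let $t \leq s$ be least such that $w$ falsifies $C_t^\forall$.
Choose $u(w)$ so that $(w, u(w))$ falsifies $C_t$.
Then $(w, u(w))$ satisfies $P_t$.
\end{itemize}
For each $c_i$ in $\vec{c}$, let $F_i$ be a Boolean combination of $\vec{b}$ whose value under each $w$ is the value of $c_i$ under $u(w)$.
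Let $\Delta$ be the fixed point system consisting of the equations $c_i \leftrightarrow F_i$.
The assignments satisfying $\Delta$ are exactly the pairs $(w, u(w))$.
Since $P_t \tc P_r$ for $r \leq t$, our choices ensure that, for all $r \leq s$,
\[
\Delta \tc B_r \to P_r \quad\text{and}\quad \Delta \tc B_r \land C_r \to B_{r+1}.
\]

We derive $B_r$ from $\Gamma \cup \Delta$ by induction on $r \leq s+1$.
The case $r = 0$ is trivial.
Suppose that $r \leq s$ and $B_r$ has been derived.
Then we obtain $P_r$.
If $r$ is active, this gives all members of $X_r$, and we obtain $A_r$ by a rule of $\R$ or as a member of $\Gamma$.
So $C_r$ is derivable whether or not $r$ is active, and $B_{r+1}$ follows.
In the last step we have derived both $P_s$ and $B_{s+1}$.
\end{proof}

\begin{cl}\label{noterminal}
No $s \in \omega$ is terminal.
\end{cl}

\begin{proof}
Suppose that $s$ is the least terminal number.
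If $s$ were not critical, then $B_{s+1}$ would have no model, since $\delta(s)$ is false in case (c).
Claim \ref{simulate} would then give $\Gamma \vdash^\ast_\R \bot$.
So $s$ is critical, and $v_s \models \neg P_s^\exists$.
Now $\PA$ proves that the sequence is constant from $s$ on.
Hence $T$ proves $\PR(\num{m})$ for each $m \in v_s$ and refutes it for each $m \notin v_s$.
Therefore $T \vdash \neg P_s^\exists$.
But $T \vdash P_s$ and $P_s \tc P_s^\exists$, which contradicts the consistency of $T$.
\end{proof}

\begin{cl}\label{constraints}
For each $s \in \omega$, $T \vdash B_s$.
In case \textup{(d)}, $\PA \vdash B_s$.
\end{cl}

\begin{proof}
By Claim \ref{noterminal}, $\PA$ proves that no number up to $s$ is terminal.
We show that the set defined by $\Lim$ is a model of $B_s$, reasoning in $T$ in case (c) and in $\PA$ in the other cases.

If there is a least terminal number $t$, then $t > s$ and $\Lim$ defines $v_t$.
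This is a model of $B_t$, and hence of $B_s$.
In case (c), such a $t$ exists because $\exists y\, \delta(y)$ holds.
In the other cases, if there is no terminal number, then $v_z \models B_s$ for all $z \geq s$.
For large $z$, the set $v_z$ agrees with $\Lim$ on the finitely many atoms of $B_s$.

Thus the sentence obtained from $B_s$ by replacing each propositional atom $\PR(\num{m})$ by $\Lim(\num{m})$ is provable in the indicated theory.
The claim follows from the choice of $\PR(x)$.
\end{proof}

\begin{cl}\label{closed}
$T$ proves all members of $\Gamma$ and is closed under all instances of rules of $\R$.
\end{cl}

\begin{proof}
Let $X/A$ be an item of our enumeration such that $T$ proves all of $X$.
It occurs as $X_s/A_s$ for some active $s$.
By Claim \ref{constraints}, $T$ proves $C_s^\forall$, and hence $P_s \to A$.
So $T \vdash A$.
\end{proof}

\begin{cl}\label{predicate}
$\PR(x)$ is a provability predicate of $T$.
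\end{cl}

\begin{proof}
Suppose $T \vdash \varphi$.
The instance $\varphi/\Box\varphi$ of \textsc{Nec} occurs at some active $s$.
By $(\dagger)$ and Claim \ref{noterminal}, $B_{s+1} \tc \Box\varphi$.
Since $\PA$ verifies this and that no number up to $s$ is terminal, it proves that $\varphi \in v_z$ for all $z > s$.
So $\PA \vdash \Lim(\gn{\varphi})$.
This gives $\PA \vdash \PR(\gn{\varphi})$, where in case (b) we also use $\PA + \neg\tau \vdash \rho(\gn{\varphi})$.

Conversely, suppose $\PA \vdash \PR(\gn{\varphi})$.
In case (a), $T \vdash \varphi$ by Claim \ref{closed}.
In case (b), $\PA + \neg\tau \vdash \rho(\gn{\varphi})$, and so $T \vdash \varphi$.
In cases (c) and (d), the soundness of $\PA$ gives $\varphi \in v_s$ for some $s \in \omega$.
In case (c), this implies $\varphi \in P_{T,s}$.

In case (d), let $\mathrm{Th}$ be the set of theorems of $T$.
By Claim \ref{closed}, it is closed under $\vdash_\R$, and it does not contain $\bot$.
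The side conditions in the definition of a Horn calculus therefore give $\mathrm{Th} \models A_t$ for every active $t$.
By $(\dagger)$, $\mathrm{Th} \models B_s$.
Since $v_s$ is included in every model of $B_s$, we get $\varphi \in \mathrm{Th}$.
\end{proof}

We can now finish the proof.
By Claims \ref{closed} and \ref{predicate}, $\PR(x)$ is a provability predicate satisfying $\R$, and $T$ proves all of $f(\Gamma)$.
Let $A \in \MF$.
If $\Gamma \vdash^\ast_\R A$, then $T \vdash f(A)$ by Proposition \ref{sound}.
If $T \vdash f(A)$, then $A \in P_{T,s}$ for some $s$, and so $\Gamma \vdash^\ast_\R A$ by Claims \ref{simulate} and \ref{noterminal}.

Finally, in case (d), let $\Delta \vdash_\R A$ and let $g$ be any interpretation.
Extend $g$ as in Proposition \ref{sound}, so that $\PA$ proves all of $g(\Delta)$.
Each rule instance used in the derivation is sent by $g$ to a rule instance with $T$-provable premises, which is $X_s/A_s$ for some active $s$.
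By $(\dagger)$ and Claim \ref{constraints}, $\PA \vdash A_s$.
As $g(A)$ is a tautological consequence of these conclusions and $g(\Delta)$, we obtain $\PA \vdash g(A)$.
\end{proof}

By Claim \ref{closed}, our predicates satisfy the rules of $\R$ even when the variables are replaced by formulas with free variables.

Let $\R_T$ be $\R \cup \{\Box p/p\}$ if $T$ has the same theorems as $\PA$, and let it be $\R$ otherwise.
By definition, a provability predicate of $T$ satisfies $\R$ if and only if it satisfies $\R_T$.
Also, one of (a) and (b) always applies to $\R_T$.
So the next two corollaries hold without further assumptions on $T$.

\begin{cor}[Completeness for derivability conditions]\label{conditions}
Let $\R$ be an r.e.\ calculus.
\begin{enumerate}
\item Some provability predicate of $T$ satisfies $\R$ if and only if $\bot \notin (\R_T)^\ast$.
In this case,
\[
(\R_T)^\ast = \bigcap \{\PL(\PR) \mid \PR(x) \text{ is a provability predicate satisfying } \R\},
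\]
and one of these predicates has exactly this logic.
\item A rule $X/A$ is satisfied by all provability predicates of $T$ satisfying $\R$ if and only if $X \vdash^\ast_{\R_T} A$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{sound} and Theorem \ref{main} to $\R_T$, with $\Gamma = \emptyset$ for clause 1 and $\Gamma = X$ for clause 2.
\end{proof}

\begin{cor}[The r.e.\ provability logics]\label{char}
For any logic $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is uniformly arithmetically complete.
\item $L$ is r.e.\ and arithmetically complete.
\item $L$ is r.e., $\bot \notin L$, and $((L^\circ)_T)^\ast = L$.
\end{enumerate}
If $T$ is not $\Sigma_1$-sound, then every such $L$ is the logic of a $\Sigma_1$ provability predicate.
\end{cor}

\begin{proof}
$(1 \Rightarrow 2)$: Suppose $L = \PL(\PR) = \{A \mid T \vdash f(A)\}$.
Here, as usual for uniform completeness, the interpretation $f$ is understood to be recursive, so $L$ is r.e.
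$(2 \Rightarrow 3)$ follows from Proposition \ref{sound}.
$(3 \Rightarrow 1)$ and the last assertion follow from Theorem \ref{main}, whose interpretation is primitive recursive.
\end{proof}

For $\Sigma_1$-sound $T$, one might hope to obtain $\Sigma_1$ predicates in case (a) as well.
We show that this is impossible.
Let $D_j :\equiv \neg\Box\neg^{2j}\bot$.
For r.e.\ sets $U, V \subseteq \omega$, let $\R_{U,V}$ consist of \textsc{Nec} and the following axioms and rules:
\[
\Box D_{2n} \lor \Box D_{2n+1} \ \ (n \in \omega), \qquad D_{2n}/\bot \ \ (n \in U), \qquad D_{2n+1}/\bot \ \ (n \in V).
\]

\begin{prop}\label{limit}
Suppose that $T$ is $\Sigma_1$-sound.
\begin{enumerate}
\item Some $\Sigma_1$ provability predicate of $T$ satisfies $\R_{U,V}$ if and only if there is a recursive set that includes $U$ and is disjoint from $V$.
\item There is a $\Delta_2$ provability predicate satisfying $\Box p/p$ whose provability logic is r.e.\ and is not the logic of any $\Sigma_1$ provability predicate of $T$.
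\end{enumerate}
\end{prop}

\begin{proof}
1. The formulas $D_j$ have no variables, so we identify them with their interpretations.
Suppose that a $\Sigma_1$ provability predicate satisfies $\R_{U,V}$.
For each $n$, one of $\Box D_{2n}$ and $\Box D_{2n+1}$ is true, and hence provable in $\PA$.
So $T$ proves $D_{2n}$ or $D_{2n+1}$.
The set of $n$ for which a proof of $D_{2n+1}$ is found first is recursive, includes $U$, and is disjoint from $V$.

Conversely, let $W$ be such a set, and put $J := \{2n+1 \mid n \in W\} \cup \{2n \mid n \notin W\}$.
Let $\R$ be the Horn calculus consisting of \textsc{Nec} and the axioms $D_j$ for $j \in J$.
Given a fixed point system $\Delta$, take a truth assignment in which $\Box G$ is false exactly when $G \equiv \neg^{2j}\bot$ for some $j \in J$, and in which the unknowns are evaluated so that $\Delta$ holds.
The true formulas are closed under $\R$, since each $\neg^{2j}\bot$ is false.
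Hence $\bot \notin \R^\ast$, and $D_j \in \R^\ast$ if and only if $j \in J$.
Case (d) of Theorem \ref{main} gives a $\Sigma_1$ provability predicate for which $T \vdash D_j$ if and only if $j \in J$.
This predicate satisfies $\R_{U,V}$.

\medskip

2. Take disjoint, recursively inseparable r.e.\ sets $U$ and $V$, and let $\R := \R_{U,V} \cup \{\Box p/p\}$.
Since $T$ is $\Sigma_1$-sound, all $\Sigma_1$ provability predicates satisfy $\Box p/p$.
By clause 1 for finite subsets of $U$ and $V$, every finite part of $\R$ is satisfied by some provability predicate.
So $\bot \notin \R^\ast$ by Proposition \ref{sound}.
Case (a) of Theorem \ref{main} gives a $\Delta_2$ predicate which satisfies $\R$ and has the logic $\R^\ast$.
Apart from \textsc{Nec}, the rules of $\R_{U,V}$ contain no variables.
So every provability predicate with the same logic satisfies $\R_{U,V}$, and by clause 1 it is not $\Sigma_1$.
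\end{proof}

\section{The arithmetical completeness of particular logics}\label{Appl}

We combine case (d) of Theorem \ref{main} with the results of Section \ref{Modal}.
Each completeness result below therefore has the form of the theorems in \cite{KK25}: the predicate is $\Sigma_1$, all interpretations of theorems are provable in $\PA$, and one interpretation witnesses completeness.

\begin{cor}[The arithmetical completeness of $\lo{EN4}$ and $\lo{ENP4}$]\label{AC1}
\begin{align*}
\lo{EN4} & = \bigcap \{\PL(\PR) \mid \PR(x) \text{ satisfies } \mathbf{E} \text{ and } \D{3}\},\\
\lo{ENP4} & = \bigcap \{\PL(\PR) \mid \PR(x) \text{ satisfies } \mathbf{E},\ \D{3}, \text{ and } T \vdash \mathrm{Con}^{\mathrm{L}}_T\}.
\end{align*}
Each intersection is attained by a $\Sigma_1$ provability predicate satisfying the stated conditions.
\end{cor}

\begin{proof}
Both calculi are Horn calculi, so Theorems \ref{EN4} and \ref{main} apply.
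\end{proof}

These predicates also settle the existence column of \cite[Table 1]{KK25} for the two logics.
To see this, let $a$ be an atom of the eight-element Boolean algebra.
Put $\Box x = 1$ for $x \in \{1, a, \neg a\}$, and $\Box x = 0$ otherwise.
This $\lo{ENP4}$-algebra refutes $\lo{C}$, $\lo{D}$, and $\Box(p \land q) \to \Box p$.
Also $\lo{EN4} \nvdash \lo{P}$, as the constant operation $\Box x = 1$ shows.
So the two predicates satisfy none of the conditions excluded in their rows.

\begin{cor}[The provability logic of $\mathbf{E}$, $\mathbf{C}$, and $\D{3}$]\label{AC2}
The logic $\lo{ECN4}$ is not arithmetically complete.
We have
\[
\lo{ECN4L} = \bigcap \{\PL(\PR) \mid \PR(x) \text{ satisfies } \mathbf{E},\ \mathbf{C}, \text{ and } \D{3}\},
\]
and the intersection is attained by a $\Sigma_1$ provability predicate satisfying these conditions.
\end{cor}

\begin{proof}
The first assertion follows from Propositions \ref{G2} and \ref{sound}.
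The rest follows from Theorems \ref{ECN4} and \ref{main} and Proposition \ref{sound}, since $\lo{ECN4L} \subseteq \lo{GL}$ is consistent.
\end{proof}

\begin{cor}[The arithmetical completeness of $\lo{END4}$ and $\lo{MND4}$]\label{AC3}
Each of $\lo{END4}$ and $\lo{MND4}$ is the provability logic of a $\Sigma_1$ provability predicate of $T$.
\end{cor}

\begin{proof}
Let $L$ be one of these logics.
Let $\R$ consist of \textsc{Nec}, $\lo{D}$, $\lo{4}$, and the axioms $\Box A \to \Box B$ for all $A, B \in \MF$ such that $L \vdash A \leftrightarrow B$ (if $L = \lo{END4}$) or $L \vdash A \to B$ (if $L = \lo{MND4}$).
The theorems of $\R$ are exactly those of $L$.
Hence $\R$ is an r.e.\ Horn calculus, and $\vdash_\R$ coincides with $\vdash_{L^\circ}$.
By Theorem \ref{D4}, $\R^\ast = L$.
Now apply Theorem \ref{main}.
\end{proof}

Our last application concerns normal logics.
Kurahashi \cite{Kura18} realized Sacchetti's logics $\lo{K} + (\Box(\Box^k p \to p) \to \Box p)$ by $\Sigma_2$ provability predicates.
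In \cite{Kura25}, he asked for the provability logic associated with $\D{3}^n_{n+k}$, and whether a $\Sigma_1$ predicate realizes it.
The next corollary answers the second question.

\begin{cor}\label{AC4}
Let $n, k \geq 1$.
\begin{enumerate}
\item Among the provability predicates of $T$ satisfying $\D{2}$ and $\D{3}^n_{n+k}$, there is a $\Sigma_1$ one whose provability logic is included in those of all the others.
\item The logic $\lo{K} + (\Box(\Box^k p \to p) \to \Box p)$ is the provability logic of a $\Sigma_1$ provability predicate of $T$.
\end{enumerate}
\end{cor}

\begin{proof}
1. The corresponding calculus is a Horn calculus, and the standard provability predicate satisfies it.
Apply Proposition \ref{sound} and Theorem \ref{main}.

2. Let $L$ consist of \textsc{Nec}, $\lo{K}$, and the displayed axiom.
From $\Box^k p \to p$ we derive $\Box p$, $\Box^k p$, and $p$ in turn.
So $L$ is a Horn calculus, and it is consistent because its theorems belong to $\lo{GL}$.
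Sacchetti \cite{Sac} proved that if $q$ occurs in $F(q)$ only in the scope of $\Box$, then $L \vdash H \leftrightarrow F(H)$ for some $H$ containing only the other variables of $F$.
If we solve one equation of a fixed point system in this way and substitute the solution into the others, their right-hand sides remain guarded.
By induction, some substitution for the unknowns turns all equations of the system into theorems of $L$.
Hence $L^\ast = L$, and Theorem \ref{main} applies.
\end{proof}

\section{Concluding remarks}

For r.e.\ derivability conditions expressed by propositional modal rules, finite fixed point systems account for all modal consequences in arithmetic (Corollary \ref{conditions}).
In particular, every version of the second incompleteness theorem that asserts the incompatibility of such conditions has a propositional proof from finitely many fixed points.
Arithmetical completeness of an r.e.\ logic is thereby reduced to a conservation problem in modal logic (Corollary \ref{char}).
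Together with \cite{KK26}, our solutions of five such problems complete the table of \cite{KK25}.

Some questions remain.
Corollary \ref{char} does not cover provability logics that are not r.e.
For $\Sigma_1$-sound $T$, we have only a sufficient condition for realizability by a $\Sigma_1$ predicate, and Proposition \ref{limit} shows that an exact criterion must take recursive separability into account.
Finally, we do not know whether $\lo{ECN4L}$ is decidable, or whether \textsc{LE} can be replaced by finitely many axioms.

\end{document}
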